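\documentclass[11pt,a4paper]{article}
\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\EX{\mathbf{E}}
\def\d{\mathrm{d}}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pte}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{key}{Key words}
\newtheorem*{ams}{A.M.S. Classification}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\begin{document}
\title{Survival from several particles for subcritical branching processes in random environment: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a subcritical Branching Process in Random Environment (BPRE), let $\alpha_k$ be the limiting ratio of the survival probabilities from $k$ particles and from one particle. Bansaye proved that $\alpha_k=k$ in the strongly and intermediate subcritical cases. In the weakly subcritical case he proved that $\alpha_k=O(k^\alpha\log k)$ for an explicit $\alpha\in(0,1)$, with a matching lower bound when $\alpha<1/2$ and the offspring laws satisfy a boundedness condition. We give a short proof of this theorem. Starting from the classical asymptotics which define $\alpha_k$, it uses a single generation of the process and Taylor's formula. Both bounds come from one identity, and the lower bound holds without the two extra assumptions. In particular it holds for $1/2\leq\alpha<1$, as Bansaye conjectured.
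\end{abstract}

\begin{key}
Branching process in random environment (BPRE). Survival probability. Poissonization. Poisson equation.
\end{key}
\begin{ams}
60J80, 60K37.
\end{ams}

\section{Introduction}

Consider a random probability generating function $f$ and independent copies $f_0,f_1,\dots$ of it, which form the environment. In the associated Branching Process in Random Environment (BPRE) $(Z_n)_{n\geq0}$, once the environment is given, each particle of generation $n$ has an independent number of children with generating function $f_n$. Writing $\P_k$ for the law of the process with $Z_0=k$, this means
$$\E_k\big(s^{Z_n}\mid f_0,\dots,f_{n-1}\big)=\big(f_0\circ\dots\circ f_{n-1}(s)\big)^k\qquad(0\leq s\leq1).$$
We put $m:=f'(1)$. Throughout, $0<m<\infty$ a.s. and the process is subcritical:
$$\E(\log m)<0.$$

The initial particles share their environment, so their survival events are dependent. The effect of this dependence is measured by
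$$\alpha_k:=\lim_{n\rightarrow\infty}\P_k(Z_n>0)/\P_1(Z_n>0).$$
Bansaye \cite[Theorem 2]{B} showed that $\alpha_k=k$ when the process is strongly subcritical (SS) or intermediate subcritical (IS). In the weakly subcritical case (WS), he bounded $\alpha_k$ from above by a multiple of $k^\alpha\log k$, where $\alpha$ minimizes $\theta\mapsto\E(m^\theta)$. He obtained the corresponding lower bound when $\alpha<1/2$ and $f''(1)/f'(1)$ is bounded, and conjectured that the restriction on $\alpha$ could be lifted.

His proof, the only one we know of, compares the process with a linear fractional one and uses a limit theorem of Guivarc'h and Liu \cite{GL}. It also needs the asymptotic law of the minimum of a random walk with negative drift. The lower bound further requires a path decomposition, which bounds the time that the conditioned walk spends near its minimum. This last step is the source of the condition $\alpha<1/2$.

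Here we replace these steps by a study of the first generation. Let $a(x)$ be the analogue of $\alpha_k$ for a Poisson number of initial particles with mean $x$, and let $\gamma=\E(m^\alpha)$. We show in a few lines that, in the (WS) case,
$$0\leq\E\big(a(mx)\big)-\gamma a(x)\leq\text{constant}.$$
With zero in place of the constant, this would be an equation solved by $x^\alpha$ and by $x^\alpha\log x$. Integrating twice in the variable $\log x$ shows that $a$ grows like the second solution. The inequality on the left gives the lower bound, and the one on the right gives the upper bound.

Several ingredients have a history. A one-step relation for $(\alpha_k)$ already serves in \cite{B} to prove that this sequence is unbounded. The exponential change of measure is standard for (WS) processes \cite{GKV,ABKV}. The reduction of such a relation to a Poisson equation for a centered random walk is borrowed from Durrett and Liggett \cite{DL}, who found the same logarithmic factor for the smoothing transformation; see also \cite{BK,AM}. For the critical affine recursion, this Poisson equation is studied in \cite{BBD} by means of the recurrent potential kernel. We need no potential theory, because integrating the equation (in the spirit of the smoothing in \cite{Goldie}) reduces it to Taylor's formula. The averaging which then appears is known in Stein's method as the centered equilibrium transformation \cite{PR}.

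Section 2 fixes the framework and Section 3 states the results. The proof of the main theorem consists of Lemma \ref{onestep}, the first part of Section 4.1 and Lemma \ref{growth} in the Appendix. The remaining proofs concern two complements: an equivalent of $\alpha_k$, and the number of initial particles which survive.

\section{Preliminaries}

We keep the framework of \cite[Section 2]{B}. Assume that $\E(m|\log m|)<\infty$, so that $\E(m)<\infty$, and define $\gamma$ and $\alpha$ by
$$\gamma:=\min_{0\leq\theta\leq1}\E(m^\theta)=\E(m^\alpha).$$
The three regimes, each with its standing moment assumptions, are the following.
\begin{itemize}
\item[$\star$] (SS): $\E(m\log m)<0$, with $\E_1(Z_1\log^+Z_1)<\infty$.
\item[$\star$] (IS): $\E(m\log m)=0$, with $\E(m\log^2m)<\infty$ and $\E((1+\log^-m)f''(1))<\infty$.
\item[$\star$] (WS): $\E(m\log m)>0$, with $\E(f''(1)/m^{1-\alpha})<\infty$ and $\E(f''(1)/m^{2-\alpha})<\infty$.
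\end{itemize}
In the (SS+IS) case, $\gamma=\E(m)$. In the (WS) case, the minimum is interior, so that
\begin{equation}\label{centered}
0<\alpha<1,\qquad\E(m^\alpha\log m)=0.
\end{equation}
In that case we also have, since $m^{-1}\leq m^{\alpha-1}+m^{\alpha-2}$,
$$B:=\E\Big(\frac{f''(1)}{2m}\Big)<\infty.$$

The numbers $\alpha_k$ are defined by the classical asymptotics
\begin{equation}\label{known}
\P_k(Z_n>0)\sim c\,\alpha_k\,n^{-\rho}\gamma^n\qquad(n\rightarrow\infty),
\end{equation}
where $c>0$, $\alpha_k>0$, $\alpha_1=1$, and $\rho=0$, $1/2$, $3/2$ in the (SS), (IS), (WS) case respectively. For $k=1$ we refer to Geiger, Kersting and Vatutin \cite{GKV}. The form with $k$ particles is the one recalled in \cite[Section 2]{B} as the setting of the theorem, and we take it as given too. In the (WS) case it comes with a restriction on the lattice type of $\log m$ (compare the Appendix of \cite{B}), which has no other role in the proof of Theorem \ref{main}.

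Formula (\ref{known}) says nothing about the dependence of $\alpha_k$ on $k$. We retain from it only that the limits $\alpha_k$ exist and that
\begin{equation}\label{ratio}
q_{n+1}/q_n\longrightarrow\gamma,\qquad\text{where }q_n:=\P_1(Z_n>0).
\end{equation}

Finally, let $p_n:=1-f_0\circ\dots\circ f_{n-1}(0)$ be the probability, given the environment, that one particle has descendants in generation $n$. Then
\begin{equation}\label{quenched}
q_n=\E(p_n),\qquad\P_k(Z_n>0)=\E\big(1-(1-p_n)^k\big)\leq kq_n.
\end{equation}
Splitting off the first generation gives
\begin{equation}\label{recursion}
p_{n+1}\stackrel{d}{=}1-f(1-p_n),\qquad\text{with $f$ independent of $p_n$}.
\end{equation}

\section{Dependence on the initial number of particles}

\subsection{Growth of the survival probability}

The next statement contains Theorem 2 of \cite{B}. No assumption is made beyond those of Section 2.

\begin{Thm}\label{main}
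In the (SS+IS) case, $\alpha_k=k$ for every $k\geq1$.

In the (WS) case, there are constants $M_-,M_+>0$ such that
$$M_-\,k^\alpha\log k\leq\alpha_k\leq M_+\,k^\alpha\log k\qquad(k\geq2).$$
In particular, $\alpha_k\rightarrow\infty$ as $k\rightarrow\infty$.
\end{Thm}

The lower bound is trivially true for $k=1$ as well. With the help of the Choquet--Deny theorem, the same argument yields an equivalent.

\begin{Pte}\label{equivalent}
In the (WS) case, suppose that there is no $d>0$ with $\log m\in d\Z$ a.s. Then $\alpha_k\sim Mk^\alpha\log k$ as $k\rightarrow\infty$, for some $M\in(0,\infty)$.
\end{Pte}

\subsection{Number of surviving initial particles}

Let $N_n$ count the initial particles which have descendants in generation $n$. The (SS+IS) part of the next statement is in \cite[Proposition 3]{B}. The (WS) part is \cite[Theorem 4]{B}, where it was proved for $\alpha<1/2$ and bounded $f''(1)/f'(1)$.

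\begin{Cor}\label{number}
In the (SS+IS) case, $\P_k(N_n\geq2\mid Z_n>0)\rightarrow0$ as $n\rightarrow\infty$, for every $k\geq1$.

In the (WS) case, there is a constant $A$ such that
$$\limsup_{n\rightarrow\infty}\P_k(N_n\geq l\mid Z_n>0)\leq Al^{-\alpha}\qquad(k\geq l\geq1),$$
and for every $l\geq1$,
$$\liminf_{k\rightarrow\infty}\liminf_{n\rightarrow\infty}\P_k(N_n=l\mid Z_n>0)>0.$$
\end{Cor}

\section{Proofs}

Let $\psi(z):=1-e^{-z}$. By concavity, $r\psi(z)\leq\psi(rz)$ for $0\leq r\leq1$. As $\psi$ is increasing and bounded by $1$, this gives
\begin{equation}\label{psi}
0\leq\psi(z)-\psi(rz)\leq1-r\qquad(z\geq0,\ 0\leq r\leq1).
\end{equation}
We start the process from a Poisson number of particles with mean $x>0$, and set
$$a_n(x):=\frac{\E(\psi(xp_n))}{q_n}=\sum_{k\geq1}e^{-x}\frac{x^k}{k!}\,\frac{\P_k(Z_n>0)}{q_n}.$$
By the bound in (\ref{quenched}) and dominated convergence, $a(x):=\lim_{n\rightarrow\infty}a_n(x)$ exists. The following lemma gathers all that we need to know about the branching process in the (WS) case.

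\begin{Lem}\label{onestep}
In the (WS) case, for all $x>0$ and $k\geq1$:

(i) $0<a(x)\leq x$, $a$ is nondecreasing and $x\mapsto a(x)/x$ is nonincreasing;

(ii) $a(k)\leq\alpha_k\leq a(k)+1$;

(iii) $0\leq\E(a(mx))-\gamma a(x)\leq B$.
\end{Lem}

\begin{proof}
(i) For $y\in[0,1]$ we have $y\psi(x)\leq\psi(xy)\leq xy$, so $\psi(x)\leq a_n(x)\leq x$. The two monotonicity properties hold for $x\mapsto\psi(xy)$, hence for $a_n$ and for $a$.

(ii) For $0<y<1$, apply (\ref{psi}) with $z=-k\log(1-y)$ and $r=ky/z$. Since $y\leq-\log(1-y)\leq y/(1-y)$, we have $1-y\leq r\leq1$, and so
$$0\leq1-(1-y)^k-\psi(ky)\leq y.$$
By continuity this holds on $[0,1]$. Put $y=p_n$, take expectations, divide by $q_n$ and let $n\rightarrow\infty$.

(iii) For $y\in[0,1]$, Taylor's formula gives $my-f''(1)y^2/2\leq1-f(1-y)\leq my$. We may therefore write $1-f(1-y)=rmy$ with $r\in[0,1]$ and $1-r\leq yf''(1)/(2m)$. Then (\ref{psi}) with $z=xmy$ reads
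$$0\leq\psi(xmy)-\psi\big(x(1-f(1-y))\big)\leq y\,\frac{f''(1)}{2m}.$$
Put $y=p_n$, with $p_n$ independent of $f$. Taking expectations and dividing by $q_n$, we get from (\ref{recursion})
\begin{equation}\label{finiten}
0\leq\E\big(a_n(mx)\big)-\frac{q_{n+1}}{q_n}\,a_{n+1}(x)\leq B.
\end{equation}
Let $n\rightarrow\infty$, using (\ref{ratio}) and the domination $a_n(mx)\leq mx$.
\end{proof}

\subsection{Proofs of Section 3.1}

\begin{proof}[Proof of Theorem \ref{main}]
\underline{The (SS+IS) case.} For $y\in[0,1]$, we have $ky-\binom k2y^2\leq1-(1-y)^k\leq ky$. By (\ref{quenched}), it is thus enough to show that
\begin{equation}\label{second}
\E(p_n^2)/q_n\longrightarrow0.
\end{equation}
For $j\geq2$, a union bound gives $1-(1-y)^j\leq1-(1-y)^2+(j-2)y=jy-y^2$. Averaging over the law of $Z_1$, whose mean is $\E(m)=\gamma$, yields
$$\E\big(1-f(1-y)\big)\leq\gamma y-\P_1(Z_1\geq2)\,y^2.$$
Hence, by (\ref{recursion}) and (\ref{ratio}),
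$$\P_1(Z_1\geq2)\,\frac{\E(p_n^2)}{q_n}\leq\gamma-\frac{q_{n+1}}{q_n}\longrightarrow0.$$
This proves (\ref{second}) unless $\P_1(Z_1\geq2)=0$. In that case $0<m\leq1$ and $p_n$ is a product of $n$ independent copies of $m$. Subcriticality gives $\P(m<1)>0$, so $\E(p_n^2)/q_n=(\E(m^2)/\E(m))^n\rightarrow0$.

\medskip
\underline{The (WS) case.} Let $X$ be a random variable whose law is given by
$$\EX(\phi(X))=\gamma^{-1}\E\big(m^\alpha\phi(\log m)\big).$$
It is centered by (\ref{centered}), and it is not a.s. zero since $\E(\log m)<0$. Moreover $\EX(e^{-\alpha X})=1/\gamma$ and $\EX(e^{(1-\alpha)X})=\E(m)/\gamma$ are finite. Set
$$h(t):=e^{-\alpha t}a(e^t)\qquad(t\in\R).$$
By Lemma \ref{onestep} (i), $h$ is positive, $e^{\alpha t}h(t)$ is nondecreasing, and $e^{-(1-\alpha)t}h(t)$ is nonincreasing and at most $1$. By Lemma \ref{onestep} (iii),
$$\EX(h(t+X))-h(t)=\gamma^{-1}e^{-\alpha t}\big[\E(a(me^t))-\gamma a(e^t)\big]\in\big[0,\ \gamma^{-1}Be^{-\alpha t}\big].$$
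These are the hypotheses of Lemma \ref{growth} in the Appendix, which shows that $h(t)/t$ stays between two positive constants for large $t$. As $h$ is also positive and continuous, there is $C\geq1$ such that
\begin{equation}\label{bounds}
C^{-1}x^\alpha(1+\log x)\leq a(x)\leq Cx^\alpha(1+\log x)\qquad(x\geq1).
\end{equation}
Lemma \ref{onestep} (ii) completes the proof.
\end{proof}

\begin{Rem}
The existence of $\alpha_k$ for $k\geq2$ serves only to name the quantity being estimated. Suppose that we know just (\ref{ratio}), which concerns one initial particle. The (SS+IS) proof is unchanged. In the (WS) case, take any subsequence along which the Ces\`aro means in $n$ of $\P_k(Z_n>0)/q_n\in[1,k]$ converge for all $k$, and use these limits to define $\alpha_k$ and $a$. Averaging (\ref{finiten}) over $n$ shows that Lemma \ref{onestep} still holds, and hence so do the bounds of Theorem \ref{main}.
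\end{Rem}

\begin{proof}[Proof of Proposition \ref{equivalent}]
The laws of $X$ and $\log m$ have the same support, so Lemma \ref{limit} in the Appendix gives $h(t)/t\rightarrow M\in(0,\infty)$. Thus $a(k)\sim Mk^\alpha\log k$, and we conclude by Lemma \ref{onestep} (ii).
\end{proof}

\subsection{Proof of Section 3.2}

\begin{proof}[Proof of Corollary \ref{number}]
Given the environment, $N_n$ is binomial with parameters $k$ and $p_n$. Hence $\P_k(N_n\geq2)\leq\binom k2\E(p_n^2)$, and (\ref{second}) settles the (SS+IS) case.

In the (WS) case we use the inequality $\min(1,z)\leq2\psi(z)$. Together with Markov's inequality, it gives $\P_k(N_n\geq l)\leq2\E(\psi(kp_n/l))$. So by (\ref{bounds}), for $k\geq l\geq1$,
$$\limsup_{n\rightarrow\infty}\P_k(N_n\geq l\mid Z_n>0)\leq2a(k/l)/a(k)\leq2C^2l^{-\alpha}.$$

For the last assertion, let $R\geq1$. Considering separately $z>R$ and $z<1/R$, we see that
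$$\psi(z)\leq\mathbf 1_{[1/R,R]}(z)+2\psi(z/R)+2R^{-1}\psi(Rz)\qquad(z\geq0).$$
Taking $z=kp_n$ with $k>R$ and using (\ref{bounds}), we obtain
\begin{align*}
\liminf_{n\rightarrow\infty}\frac{\P(1/R\leq kp_n\leq R)}{q_n}&\geq a(k)-2a(k/R)-2R^{-1}a(Rk)\\
&\geq a(k)\Big[1-2C^2\big(R^{-\alpha}+R^{\alpha-1}(1+\log R)\big)\Big].
\end{align*}
Fix $R$ so large that the bracket is at least $1/2$. When $1/R\leq kp_n\leq R$, the probability of $\{N_n=l\}$ given the environment is at least $\binom kl(Rk)^{-l}(1-R/k)^k$. This tends to $R^{-l}e^{-R}/l!$ as $k\rightarrow\infty$. Since $a(k)/\alpha_k\rightarrow1$, the double lower limit is at least $R^{-l}e^{-R}/(2\,l!)$.
\end{proof}

\section{Appendix: Poisson equation for a centered random walk}

In this section $0<\alpha<1$, and $X$ is a real random variable, not a.s. zero, such that
$$\EX(e^{-\alpha X})<\infty,\qquad\EX(e^{(1-\alpha)X})<\infty,\qquad\EX(X)=0.$$

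\begin{Lem}\label{growth}
Let $h:\R\rightarrow(0,\infty)$ be such that $e^{\alpha t}h(t)$ is nondecreasing and $e^{-(1-\alpha)t}h(t)$ is nonincreasing and at most $1$. Suppose that for some constant $D$,
$$g(t):=\EX(h(t+X))-h(t)\in[0,De^{-\alpha t}]\qquad(t\in\R).$$
Then $h$ is continuous and
$$0<\liminf_{t\rightarrow\infty}h(t)/t\leq\limsup_{t\rightarrow\infty}h(t)/t<\infty.$$
\end{Lem}

\begin{proof}
Let $w_-(y)$ and $w_+(y)$ be the smaller and the larger of $e^{-\alpha y}$ and $e^{(1-\alpha)y}$. The monotonicity assumptions say that
\begin{equation}\label{sandwich}
w_-(y)\leq h(t+y)/h(t)\leq w_+(y)\qquad(t,y\in\R).
\end{equation}
In particular $h$ is continuous. Since $h(t)\leq e^{(1-\alpha)t}$, the function
$$V(t):=\int_0^\infty u\,h(t-u)\,\d u=\int_{-\infty}^t(t-s)h(s)\,\d s$$
is finite and of class $C^2$, with $V''=h$.

We compute $G(t):=\EX(V(t+X))-V(t)$ in two ways: by Tonelli's theorem, and by Taylor's formula, in which the first order term disappears because $\EX(X)=0$. This gives
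\begin{equation}\label{identity}
G(t)=\int_{-\infty}^t(t-s)g(s)\,\d s=\EX\Big(X^2\int_0^1(1-v)\,h(t+vX)\,\d v\Big).
\end{equation}

The second expression shows that $G$ is comparable to $h$. Indeed, by (\ref{sandwich}),
$$c_-h(t)\leq G(t)\leq c_+h(t),\qquad c_\pm:=\EX\Big(X^2\int_0^1(1-v)\,w_\pm(vX)\,\d v\Big).$$
Here $c_->0$ since $X$ is not a.s. zero. Also $c_+<\infty$, since for $\lambda=-\alpha$ and $\lambda=1-\alpha$,
$$\EX\Big(X^2\int_0^1(1-v)e^{\lambda vX}\,\d v\Big)=\frac{\EX(e^{\lambda X})-1}{\lambda^2}<\infty.$$

The first expression shows that $G$ grows linearly. The function $g$ decays exponentially at $+\infty$ by assumption, and at $-\infty$ because $g(s)\leq\EX(h(s+X))\leq e^{(1-\alpha)s}\EX(e^{(1-\alpha)X})$. For $t\geq1$ we have $(1-s/t)^+\leq1+|s|$, so dominated convergence gives
$$\frac{G(t)}t=\int_\R(1-s/t)^+g(s)\,\d s\ \stackrel{t\rightarrow\infty}{\longrightarrow}\ \kappa:=\int_\R g(s)\,\d s<\infty.$$
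If $\kappa$ were zero, the nonnegative function $g$ would vanish almost everywhere and $G$ would be zero, contradicting $G\geq c_-h>0$. So $\kappa>0$, and all limit points of $h(t)/t$ lie in $[\kappa/c_+,\kappa/c_-]$.
\end{proof}

The next lemma is needed only for Proposition \ref{equivalent}. It uses the Choquet--Deny theorem \cite{CD}: if the support of $X$ is contained in no lattice $d\Z$, then every bounded continuous function $u$ satisfying $\EX(u(y+X))=u(y)$ for all $y\in\R$ is constant.

\begin{Lem}\label{limit}
Under the assumptions of Lemma \ref{growth}, if the support of $X$ is contained in no lattice $d\Z$, then $h(t)/t\rightarrow2\kappa/\EX(X^2)$ as $t\rightarrow\infty$, where $\kappa=\int_\R g$.
\end{Lem}

\begin{proof}
Let $t_j\rightarrow\infty$ and $u_j(y):=h(t_j+y)/t_j$. By Lemma \ref{growth} and (\ref{sandwich}), these functions are dominated by a fixed multiple of $w_+$ and are locally equicontinuous. Along a subsequence, they converge pointwise to a continuous function $u$, and $0\leq u\leq\kappa/c_-$. Since
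$$\EX(u_j(y+X))-u_j(y)=g(t_j+y)/t_j\longrightarrow0,$$
dominated convergence gives $\EX(u(y+X))=u(y)$. Hence $u$ is constant.

Now divide (\ref{identity}) at $t=t_j$ by $t_j$ and pass to the limit, which is allowed because $c_+<\infty$. We get $\kappa=u(0)\EX(X^2)/2$. Thus every limit point of $h(t)/t$ equals $2\kappa/\EX(X^2)$.
\end{proof}

\end{document}
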